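\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,cite,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pistar}{\pi^{\star}}
\newcommand{\er}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ER}{ER}
\DeclareMathOperator{\Bern}{Bern}

\begin{document}
\title{Short proofs of the last-matching converse bounds for multiple graph alignment and correlation detection}
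\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ameen and Hajek derived converse bounds for aligning $m$ correlated graphs, and for detecting their correlation, by reducing both tasks to a problem with two graphs. This paper gives a short, self-contained proof of their reduction and of the resulting bounds for weak detection and partial alignment. The reduction follows from data processing and the triangle inequality. For two graphs, one estimate on a truncated likelihood ratio rules out both tasks. We verify it by counting unlabeled graphs in the sparse and moderately sparse \er\ regimes, and by a Chernoff bound in the dense \er\ and Gaussian models. Several side conditions of the original statements turn out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Several networks may record relations among the same individuals while labeling those individuals differently. This happens with anonymized social networks~\cite{NS09} and with the protein interaction networks of related species~\cite{SXB08}. \emph{Graph alignment} asks for the hidden correspondence between the labels. \emph{Correlation detection} asks only whether the networks are dependent.

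Ameen and Hajek~\cite{AH26} bound what is possible with $m$ graphs through the \emph{last matching}. Graphs $2,\ldots,m$ are correctly aligned and merged into one graph, which must then be matched to graph $1$. Their main result has two layers. The first transfers converses from this two-graph problem to the original one. The second, which takes most of the work, proves the two-graph converses for \er\ graphs with unequal retention probabilities. It treats three density regimes and two tasks by adapting arguments from five earlier papers. We reprove both layers at full strength, without using any earlier converse.

\subsection{Related work}

\paragraph{Two correlated graphs}
Wu, Xu, and Yu~\cite{WXY23} analyzed detection by factoring the likelihood ratio over edge orbits and truncating its second moment. They also identified the dominant terms: fixed vertices in dense models, and orbits lying inside the intersection graph in sparse ones. Ding and Du~\cite{DD23a} found the moderately sparse threshold by truncating on the densest subgraph of the intersection graph. The alignment converses have had separate proofs, through an area theorem for the minimum mean square error (MMSE)~\cite{WXY22} or through a detailed study of the posterior~\cite{DD23b,Du25}.

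Two further works are close to our argument. At constant average degree, Feng~\cite{Fen25} bounded the truncated moment by a sum over unlabeled forests, and~\cite{AH26} extended this to pseudoforests and unequal retention probabilities. The first half of Appendix~\ref{app:sparse} is their argument. Sums over sparse unlabeled graphs also occur in the low-degree bounds of~\cite{DDL23}. For detection from sampled subgraphs, Huang and Yang~\cite{HY26} control the total information density in every vertex subset. We truncate on the same quantity in Appendix~\ref{app:dense}.

\paragraph{Multiple correlated graphs}
The last-matching method and the merged graph come from~\cite{AH25,AH26}. In the Gaussian model, direct analyses give the sharp thresholds for alignment~\cite{VM25} and for detection~\cite{AHG}.

\paragraph{Other planted models}
That a likelihood ratio is rarely small under the planted law is the basis of the planting trick~\cite{AC08}. Second moment bounds are used to rule out recovery in, for example,~\cite{BMVVX18,MNSSZ23}. Lemma~\ref{lem:criterion} is a version of this idea for permutations.

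\subsection{Contributions}

The proof is shortened in four places.

\begin{enumerate}[leftmargin=*]
\item \textbf{The reduction.}
Graphs $2,\ldots,m$ can be simulated from the merged graph. The recursive bound for detection then follows from one triangle inequality, with no genie under the null hypothesis and no coupling.

\item \textbf{One criterion for both tasks.}
The moment estimate that rules out detection also rules out partial alignment. This replaces the MMSE interpolation and the posterior analysis used in~\cite[Appendix C]{AH26}.

\item \textbf{One count for both sparse regimes.}
A connected graph is a tree with extra edges. This crude count suffices to carry Feng's argument up to the Ding--Du threshold. Of the four admissibility conditions in~\cite{DD23a,AH26} only the density bound remains, and the enumeration of embeddings is not needed.

\item \textbf{One tail bound for both dense models.}
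A single Chernoff bound covers the dense \er\ and Gaussian models. It replaces the three edge-count truncations, the Lambert $W$ estimates and the accompanying case analysis in~\cite{WXY23,AH26}.
\end{enumerate}

\paragraph{Organization}
Section~\ref{sec:problem} defines the models and states the main theorem. Sections~\ref{sec:align} and~\ref{sec:detect} prove the reductions. Section~\ref{sec:two} states the two-graph converses, Section~\ref{sec:multi} deduces the main theorem, and Section~\ref{sec:discussion} comments on its scope. The appendices prove the two-graph converses.

\section{Problem Formulation}\label{sec:problem}

Let $m\ge2$ be fixed, let $\En$ be the set of unordered pairs in $[n]$, and let the symmetric group $\Sn$ act on $\En$ in the natural way. The observation is $X=(X^1,\ldots,X^m)$, where $X^k=(X^k_e)_{e\in\En}$. Under $\P$ there is a hidden alignment $\pistar=(\Id,\pistar_2,\ldots,\pistar_m)$ whose last $m-1$ entries are independent and uniform on $\Sn$. Given $\pistar$, the vectors
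\[
 \big(X^1_e,X^2_{\pistar_2(e)},\ldots,X^m_{\pistar_m(e)}\big),\qquad e\in\En,
\]
are i.i.d.\ with one of the following laws.

{\bf Gaussian case:} The coordinates are jointly Gaussian and standard, with pairwise correlation $\rho\in[0,1]$.

{\bf \er\ case:} The $k$th coordinate is $X^0_e\xi^k_e$, where $X^0_e\sim\Bern(p)$ and $\xi^1_e,\ldots,\xi^m_e\sim\Bern(s)$ are independent. We take $0<p<1$ and $s>0$, since otherwise the graphs are independent of each other and of $\pistar$.

\paragraph{Alignment}
The overlap $\ov(\pi,\pi')$ is the fraction of $i\in[n]$ with $\pi_k(i)=\pi'_k(i)$ for every $k$. We use the same notation for single permutations. An estimator $\widehat\pi$ achieves \emph{exact} alignment if $\P(\ov(\pistar,\widehat\pi)=1)\to1$, \emph{almost-exact} alignment if $\E\ov(\pistar,\widehat\pi)\to1$, and \emph{partial} alignment if $\P(\ov(\pistar,\widehat\pi)\ge c)\to1$ for some $c>0$. Partial alignment is \emph{intractable} if every estimator has overlap tending to zero in probability, or equivalently in mean. Each notion is expressed by an expected payoff, so randomized estimators do no better than deterministic ones.

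\paragraph{Detection}
Under the null law $\Q$, the $m$ graphs are independent and have the same marginals as under $\P$. \emph{Weak detection is impossible} if $\TV(\P_X,\Q_X)\to0$. Subscripts denote marginal laws.

\subsection{Summary of converse bounds}

The moderately sparse threshold involves a function $\varrho$. For fixed $\lambda>0$, the largest ratio of edges to vertices among subgraphs of the random graph $\ER(n,\lambda/n)$ converges in probability to a constant $\varrho(\lambda)$~\cite{AS16}. This function is a strictly increasing bijection of $[1,\infty)$ onto itself~\cite[Section 2.1]{DD23a}. For $0<\alpha<1$ and $0<p<1$, put
\[
 \lambda_\alpha=\varrho^{-1}(1/\alpha),\qquad f_p=\log(1/p)-1+p .
\]

\begin{theorem}[Main theorem]\label{thm:main}
Fix $m\ge2$ and $\epsilon>0$. Under the conditions in any one row of Table~\ref{tab:main}, weak detection is impossible and partial alignment is intractable.
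\end{theorem}

\begin{table}[ht]
\centering
\caption{Conditions for Theorem~\ref{thm:main}.}\label{tab:main}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}llll@{}}
\toprule
&\textbf{Regime}&\textbf{Assumption}&\textbf{Bound}\\
\midrule
(i)&Sparse&$s\to0$&$(m-1)nps^2\le1-\omega(n^{-1/3})$\\
(ii)&Moderately sparse&$p=n^{-\alpha+o(1)}$, $0<\alpha<1$&$(m-1)nps^2\le\lambda_\alpha-\epsilon$\\
(iii)&Dense&$p=n^{-o(1)}$, $p\le1-\Omega(1)$&$(m-1)nps^2f_p\le(2-\epsilon)\log n$\\
(iv)&Gaussian&&$(m-1)n\rho^2\le(4-\epsilon)\log n$\\
\bottomrule
\end{tabular}
\end{table}

The theorem contains Corollaries 3.1, 4.1, 6.1 and 6.2 of~\cite{AH26}. The sparse alignment bound there assumes $np=\omega(\log^2n)$ and $(m-1)nps^2\le1-\epsilon$, which together imply row (i).

\section{Last matching for alignment}\label{sec:align}

Write $X^{2:m}=(X^2,\ldots,X^m)$ and $V_e=(X^k_{\pistar_k(e)})_{2\le k\le m}$. Let $g$ be the sum of the coordinates in the Gaussian case and their maximum in the \er\ case. The merged graph $Y$ is defined by $Y_{\pistar_2(e)}=g(V_e)$. The following lemma is the sufficiency property from~\cite{AH26}, phrased as a simulation.

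\begin{lemma}\label{lem:kernel}
There is a Markov kernel $K$ such that, under $\P$, the conditional law of $X^{2:m}$ given $(X^1,Y,\pistar_2)$ is $K(Y,\cdot)$.
\end{lemma}

\begin{proof}
Condition on $\pistar$. Then $X^1_e$ and $V_e$ are independent given $g(V_e)$. In the \er\ case, this is because $g(V_e)=0$ determines $V_e$, while $\P(X^1_e=1\mid V_e=v)=s$ for every $v\ne0$. In the Gaussian case, symmetry shows that the deviations of the coordinates of $V_e$ from their average are uncorrelated with $(X^1_e,g(V_e))$, hence independent of it. Let $\nu(y,\cdot)$ be the law of $V_e$ given $g(V_e)=y$.

Set $\tau_k=\pistar_k\circ(\pistar_2)^{-1}$, so that $\tau_2=\Id$. The law of $(X^1,Y)$ given $\pistar$ depends only on $\pistar_2$. Hence, given $(X^1,Y,\pistar_2)$, the permutations $\tau_3,\ldots,\tau_m$ are independent and uniform. Given these as well, the vectors $(X^k_{\tau_k(e)})_{2\le k\le m}$, $e\in\En$, are independent with laws $\nu(Y_e,\cdot)$. This description of $X^{2:m}$ involves only $Y$, and it defines $K$.
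\end{proof}

\begin{theorem}\label{thm:align}
If exact, almost-exact or partial alignment is impossible for the pair $(X^1,Y)$, with hidden permutation $\pistar_2$, then the same type of alignment is impossible for $X$. Intractability of partial alignment transfers in the same way.
\end{theorem}

\begin{proof}
Let $\widehat\pi$ be an estimator based on $X$. Given $(X^1,Y)$, draw $\widetilde X\sim K(Y,\cdot)$ and output $\widehat\pi_2(X^1,\widetilde X)$. By Lemma~\ref{lem:kernel}, its overlap with $\pistar_2$ is distributed as $\ov(\pistar_2,\widehat\pi_2(X))$, which is at least $\ov(\pistar,\widehat\pi(X))$.
\end{proof}

\section{Last matching for detection}\label{sec:detect}

Define
\[
 \Delta_m=\TV(\P_{X^1Y},\P_{X^1}\otimes\P_Y),\qquad
 \epsilon_m=\TV(\P_{X^{2:m}},\Q_{X^{2:m}}).
\]
For $2\le j<m$, let $\Delta_j$ be the first quantity in the model with $j$ graphs and the same remaining parameters.

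\begin{theorem}\label{thm:detect}
$\TV(\P_X,\Q_X)\le\Delta_m+\epsilon_m$. Consequently, $\TV(\P_X,\Q_X)\le\Delta_2+\cdots+\Delta_m$.
\end{theorem}

\begin{proof}
Applying $K$ to the second coordinate sends $\P_{X^1Y}$ to $\P_X$, and sends $\P_{X^1}\otimes\P_Y$ to $\P_{X^1}\otimes\P_{X^{2:m}}$. By the triangle inequality and data processing,
\[
 \TV(\P_X,\Q_X)
 \le\TV(\P_X,\P_{X^1}\otimes\P_{X^{2:m}})
   +\TV(\P_{X^1}\otimes\P_{X^{2:m}},\P_{X^1}\otimes\Q_{X^{2:m}})
 \le\Delta_m+\epsilon_m .
\]
Since $X^{2:m}$ follows the model with $m-1$ graphs and $\epsilon_2=0$, induction gives the second claim.
\end{proof}

\begin{remark}
Theorem 4.1 of~\cite{AH26} reads $\TV(\P_X,\Q_X)\le\TV(\P_{X^1Y},\Q_{X^1Y})+4\epsilon_m$. There $\Q_{X^1Y}=\P_{X^1}\otimes\Q_Y$, and $\Q_Y$ is the image of $\Q_{X^{2:m}}$ under the channel $\P_{Y\mid X^{2:m}}$. Data processing gives $\TV(\P_Y,\Q_Y)\le\epsilon_m$, so $\Delta_m\le\TV(\P_{X^1Y},\Q_{X^1Y})+\epsilon_m$. Theorem~\ref{thm:detect} thus yields that inequality with $2$ in place of $4$.
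\end{remark}

\section{Converses for two graphs}\label{sec:two}

In a two-graph model, $\pistar$ is uniform on $\Sn$ and, given $\pistar$, the pairs $(A_e,B_{\pistar(e)})$ are i.i.d.\ with some law $\mu$. In the \emph{asymmetric \er\ model}, $\mu$ is the law of $(X^0\xi^1,X^0\xi^2)$ for independent Bernoulli variables $X^0,\xi^1,\xi^2$ with parameters $p\in(0,1)$ and $s_1,s_2\in(0,1]$. We write $t=s_1s_2$.

\begin{theorem}\label{thm:two}
Fix $\epsilon>0$. For two graphs, weak detection is impossible and partial alignment is intractable in each of the following cases. The first three concern the asymmetric \er\ model.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Sparse regime.)} $t\to0$ and $npt\le1-\omega(n^{-1/3})$.
\item \textup{(Moderately sparse regime.)} $p=n^{-\alpha+o(1)}$ with $0<\alpha<1$, and $npt\le\lambda_\alpha-\epsilon$.
\item \textup{(Dense regime.)} $p=n^{-o(1)}$, $p\le1-\Omega(1)$, $\max\{s_1,s_2\}\to0$, and $nptf_p\le(2-\epsilon)\log n$.
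\item \textup{(Gaussian model.)} $n\rho^2\le(4-\epsilon)\log n$.
\end{enumerate}
\end{theorem}

This contains Theorems 5.1 and 5.2 of~\cite{AH26}. Appendix~\ref{app:tools} reduces both conclusions to one estimate. Appendix~\ref{app:sparse} verifies it in cases (i) and (ii), and Appendix~\ref{app:dense} in cases (iii) and (iv).

\section{Converses for multiple graphs}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the pair $(X^1,Y)$ in the model with $j$ graphs, where $2\le j\le m$. In the \er\ case it follows the asymmetric model with
\[
 s_1=s,\qquad s_2=1-(1-s)^{j-1}\le(m-1)s,\qquad t\le(m-1)s^2 .
\]
In row (iii), $f_p=\Omega(1)$ and so $s^2\le n^{-1+o(1)}$. Thus $\max\{s_1,s_2\}\to0$ in that row. In the Gaussian case, after $Y$ is scaled to unit variance, the pair follows the two-graph model with squared correlation
\[
 \frac{(j-1)\rho^2}{1+(j-2)\rho}\le(m-1)\rho^2 .
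\]
Each row of Table~\ref{tab:main} therefore implies the corresponding case of Theorem~\ref{thm:two}, for every $j$. So $\Delta_2,\ldots,\Delta_m\to0$, and Theorem~\ref{thm:detect} rules out weak detection. Theorem~\ref{thm:align}, with the case $j=m$, shows that partial alignment is intractable.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:two} needs fewer hypotheses than its counterparts in~\cite{AH26}. Sparse alignment no longer requires $np=\omega(\log^2n)$, $p=n^{-\Omega(1)}$ or a fixed gap below the threshold. In both sparse regimes only the product $s_1s_2$ is restricted. The dense regime no longer requires $np^2s_i=\omega(1)$.

The threshold constants are those of~\cite{AH26}. For $m\ge3$ the Gaussian bound is not tight, since the true threshold is $n\rho^2=(8/m)\log n$~\cite{VM25,AHG}. We do not address whether the \er\ bounds are tight. The exact and almost-exact converses in~\cite{AH26} follow by inserting published two-graph results into Theorem~\ref{thm:align}, and we leave that step unchanged.

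\appendices

\section{Common tools for two graphs}\label{app:tools}

Let $\ell$ be the density of $\mu$ with respect to the product of its marginals, and let
\[
 \chi=\E_\mu\ell-1=\E_\Q\big[(\ell(A_e,B_e)-1)^2\big],
\]
which is finite in all cases considered. Write $\E_\sigma$ for the average over uniform $\sigma\in\Sn$, and set
\[
 L_\sigma=\prod_{e\in\En}\ell(A_e,B_{\sigma(e)}),\qquad
 L=\E_\sigma L_\sigma=\frac{\mathrm d\P_{AB}}{\mathrm d\Q_{AB}} .
\]
Let $\P_0$ and $\E_0$ denote probability and expectation given $\pistar=\Id$. Relabeling $B$ does not change $L$, so $L$ has the same law under $\P_0$ as under $\P$. Let $n_1(\sigma)$ and $n_2(\sigma)$ count the fixed points and the $2$-cycles of $\sigma$ on $[n]$.

\subsection{A criterion for both converses}

\begin{lemma}\label{lem:criterion}
Let $\G$ be an event determined by $(A,B)$, and put $W(\sigma)=\E_0[\one_\G L_\sigma]$. Suppose that
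\begin{equation}\label{eq:criterion}
 \P_0(\G)\to1\qquad\text{and}\qquad\E_\sigma\big(W(\sigma)-1\big)_+\to0 .
\end{equation}
Then weak detection is impossible and partial alignment is intractable.
\end{lemma}

\begin{proof}
We have $\E_0[\one_\G L]=\E_\sigma W(\sigma)\le1+o(1)$ and $\E_0[1/L]=\Q(L>0)\le1$. Hence
\[
 \E_0\Big[\one_\G\big(L^{1/2}-L^{-1/2}\big)^2\Big]\le2+o(1)-2\P_0(\G)=o(1).
\]
So $L\to1$ in probability under $\P_0$, and $\TV(\P_{AB},\Q_{AB})=\E_0(1-1/L)_+\to0$.

For alignment, let $M_{ij}=\P(\pistar(i)=j\mid A,B)$. For any estimator, the Cauchy--Schwarz inequality gives
\[
 \big(\E\ov(\pistar,\widehat\pi)\big)^2
 =\Big(\E\,\frac1n\sum_iM_{i,\widehat\pi(i)}\Big)^2
 \le\E\,\frac1n\sum_{i,j}M_{ij}^2
 =\E\ov(\pistar,\pi'),
\]
where $\pi'$ is an independent draw from the posterior. The posterior gives mass $L_\pi/(n!\,L)$ to $\pi$. Relabeling $B$ by $\pistar$ therefore gives
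\[
 \E\ov(\pistar,\pi')=\E_0\left[\frac{\E_\sigma[L_\sigma\,n_1(\sigma)/n]}{L}\right].
\]
The ratio is at most one, so this is at most
\[
 \P_0(\G^c)+\P_0(L<1/2)+2\,\E_\sigma\big[W(\sigma)\,n_1(\sigma)/n\big].
\]
The first two terms tend to zero. Since $\E_\sigma n_1=1$ and $n_1\le n$, the third is at most $2/n+2\E_\sigma(W(\sigma)-1)_+$, which also tends to zero.
\end{proof}

\subsection{Edge orbits}

For an orbit $O$ of $\sigma$ acting on $\En$, let $L_O=\prod_{e\in O}\ell(A_e,B_{\sigma(e)})$. Then $L_\sigma=\prod_OL_O$. Each $L_O$ depends only on $(A_e,B_e)_{e\in O}$, and these collections are independent under $\P_0$. The next bound is a form of the orbit calculation in~\cite{WXY23}.

\begin{lemma}\label{lem:orbit}
$\E_0L_O\le1+\chi^{|O|}$.
\end{lemma}

\begin{proof}
Index the edges of $O$ by $i\in\mathbb Z/r\mathbb Z$, with $\sigma$ acting as $i\mapsto i+1$, and let $h=\ell-1$. Then
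\[
 \E_0L_O=\E_\Q\prod_i\big(1+h(A_i,B_i)\big)\big(1+h(A_i,B_{i+1})\big).
\]
The $2r$ factors link the $2r$ independent variables in a single cycle, and $h$ has mean zero in each argument. Expand the product. A term containing some but not all of the $2r$ factors $h$ has a variable that appears exactly once, so its mean is zero. The empty term is $1$. The full term has mean at most $\chi^r$, by the Cauchy--Schwarz inequality for $\prod_ih(A_i,B_i)$ and $\prod_ih(A_i,B_{i+1})$.
\end{proof}

In the asymmetric \er\ model, $\chi$ is the squared correlation coefficient of the two bits. Thus
\begin{equation}\label{eq:er}
 \mu(1,1)=pt,\qquad\ell(1,1)=\frac1p,\qquad
 \chi=\frac{(1-p)^2\,t}{(1-ps_1)(1-ps_2)}\le t .
\end{equation}

\section{Converse proofs in the sparse regimes}\label{app:sparse}

View subsets of $\En$ as graphs without isolated vertices. Call a graph \emph{$d$-sparse} if each of its subgraphs has at most $d$ times as many edges as vertices. Under $\P_0$, the intersection graph $H=\{e:A_e=B_e=1\}$ has law $\ER(n,pt)$.

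\begin{proposition}\label{prop:sparse}
Fix $d\ge1$. Suppose that $H$ is $d$-sparse with probability tending to one, and that
\[
 \kappa:=t\max\{1,nt\}^{d-1}\to0 .
\]
Then \eqref{eq:criterion} holds for $\G=\{H\text{ is $d$-sparse}\}$.
\end{proposition}

\begin{proof}
Let $O$ be an orbit of $\sigma$ of length $r$. By \eqref{eq:er} and Lemma~\ref{lem:orbit},
\[
 \E_0[L_O\one_{\{O\subseteq H\}}]=p^{-r}(pt)^r=t^r,\qquad
 \E_0[L_O\one_{\{O\not\subseteq H\}}]\le1+\chi^r-t^r\le1 .
\]
On $\G$, the union $J$ of the orbits contained in $H$ is $d$-sparse and satisfies $\sigma(J)=J$. Summing over the possible values of $J$, and using independence across orbits,
\[
 W(\sigma)\le\sum_{J\text{ $d$-sparse}}t^{|J|}\,\one_{\{\sigma(J)=J\}} .
\]
The empty graph contributes $1$. For uniform $\sigma$, the probability that $\sigma(J)=J$ is the reciprocal of the number of copies of $J$ in $\En$. Hence $\E_\sigma(W(\sigma)-1)_+$ is at most the sum of $t^{|J|}$ over isomorphism classes of nonempty $d$-sparse graphs on at most $n$ vertices. Let $S$ be the part of this sum coming from connected graphs. Decomposing into components,
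\begin{equation}\label{eq:components}
 \E_\sigma\big(W(\sigma)-1\big)_+\le S+S^2+S^3+\cdots .
\end{equation}

A connected graph with $v$ vertices and $v-1+r$ edges is a spanning tree with $r$ extra edges. There are at most $4^v$ unlabeled trees on $v$ vertices, because plane trees are counted by Catalan numbers. The number of isomorphism classes is therefore at most
\[
 4^v\,\frac{(v^2/2)^r}{r!}=4^v\,v^r\,\frac{(v/2)^r}{r!}.
\]
Take $n$ so large that $\kappa\le1$. If the graph is $d$-sparse and $v\le n$, then
\[
 t^{v-1+r}v^r\le v\,\kappa^{v-1}.
\]
For $r=0$ this holds because $t\le\kappa$. For $r\ge1$ we have $0\le r-1\le(d-1)v$, so the left side is at most $v\,t^v(nt)^{r-1}\le v\kappa^v$. Summing over $r$ and then over $v$,
\[
 S\le\sum_{v\ge2}v\,4^v\ee^{v/2}\kappa^{v-1}=O(\kappa).
\]
By \eqref{eq:components}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(i)}]
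Take $d=1$, so that $\kappa=t\to0$, and let $\lambda=npt<1$. We recall the standard bound from~\cite[Lemma 2.10]{FK15}. A graph that is not $1$-sparse has a component with two cycles. It then contains a path on some number $k$ of vertices together with two extra edges, each joining an end of the path to a vertex of the path. There are at most $k^2n^k$ such configurations, so
\[
 \P_0(\G^c)\le\sum_{k\ge1}k^2n^k\Big(\frac\lambda n\Big)^{k+1}\le\frac{2}{n(1-\lambda)^3}\to0 .
\]
Proposition~\ref{prop:sparse} and Lemma~\ref{lem:criterion} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(ii)}]
Let $\lambda=\max\{1,\lambda_\alpha-\epsilon\}$. Then $1\le\lambda<\lambda_\alpha$, so we can fix $d$ with $1\le\varrho(\lambda)<d<1/\alpha$. The graph $H$ is stochastically dominated by $\ER(n,\lambda/n)$. By the definition of $\varrho$, it is $d$-sparse with probability tending to one. Also $t\le\lambda/(np)=n^{\alpha-1+o(1)}$, so
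\[
 \kappa=\max\{t,\,t^dn^{d-1}\}\le n^{\alpha d-1+o(1)}\to0 .
\]
Proposition~\ref{prop:sparse} and Lemma~\ref{lem:criterion} apply.
\end{proof}

\section{Converse proofs in the dense and Gaussian models}\label{app:dense}

\begin{proposition}\label{prop:dense}
Fix $\epsilon\in(0,2)$. Suppose there is $b=o(\log n)$ such that, for all large $n$,
\begin{equation}\label{eq:mgf}
 \log\E_\mu\ell^\theta\le\theta\,\ee^{b\theta}\,\frac{(2-\epsilon)\log n}{n}
 \qquad\text{for all }0<\theta\le1 .
\end{equation}
Then \eqref{eq:criterion} holds for a suitable event $\G$.
\end{proposition}

\begin{proof}
Increasing $b$ only weakens \eqref{eq:mgf}, so assume $b\ge\log\log n$. Put $k_0=n\ee^{-2b}=n^{1-o(1)}$. Taking $\theta=1$ gives
\begin{equation}\label{eq:chi}
 \log(1+\chi)\le2/k_0,\qquad\text{and hence}\qquad\chi\le n^{-1+o(1)} .
\end{equation}
Fix $\delta\in(0,1)$ with $\ee^\delta(1-\epsilon/2)\le1-2\delta$. For $F\subseteq[n]$ let $Z_F=\prod_{e\subseteq F}\ell(A_e,B_e)$, and define
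\[
 \G=\big\{Z_F\le n^{(1-\delta)|F|}\text{ for every $F$ with }|F|>k_0\big\}.
\]

\emph{The event is likely.}
Let $|F|=k>k_0$, and choose
\[
 \theta=\frac{\delta+\log(n/k)}{3b}.
\]
For large $n$ we have $\theta\in(0,1]$, since $\log(n/k)\le2b$. Also $\ee^{b\theta}\le\ee^\delta n/k$. By \eqref{eq:mgf},
\[
 \log\E_0Z_F^\theta\le\frac{k^2}{2}\cdot\theta\cdot\frac{\ee^\delta n}{k}\cdot\frac{(2-\epsilon)\log n}{n}\le(1-2\delta)\,\theta k\log n .
\]
Now $\theta\ge\delta\log(\ee n/k)/(3b)$ and $b=o(\log n)$. For large $n$, uniformly in $k$, Markov's inequality therefore gives
\[
 \P_0\big(Z_F>n^{(1-\delta)k}\big)\le n^{-\delta\theta k}\le(\ee n/k)^{-2k}.
\]
There are at most $(\ee n/k)^k$ sets of size $k$, so $\P_0(\G^c)\le\sum_{k>k_0}\ee^{-k}\to0$.

\emph{A bound for each permutation.}
Let $F$ be the set of fixed points of $\sigma$, and write $k=n_1(\sigma)$ and $j=n_2(\sigma)$. The pairs inside $F$ are orbits of length one, and the product of their factors is $Z_F$. Define
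\[
 w(k)=\begin{cases}\exp(k^2/k_0),&k\le k_0,\\ n^{(1-\delta)k},&k>k_0.\end{cases}
\]
If $k\le k_0$, then $\E_0Z_F=(1+\chi)^{\binom k2}\le w(k)$ by \eqref{eq:chi}. If $k>k_0$, then $Z_F\le w(k)$ on $\G$. The remaining factors are independent of $Z_F$, so in both cases Lemma~\ref{lem:orbit} gives
\[
 W(\sigma)\le w(k)\exp\Big(\sum_O\chi^{|O|}\Big),
\]
where the sum runs over the orbits not inside $F$.

Exactly $j$ of these orbits have length one. A pair in an orbit of length two either meets a $2$-cycle of $\sigma$ or is itself a $2$-cycle of $\sigma^2$. There are at most $2jn+n$ such pairs, hence at most $(j+1)n$ such orbits. At most $n^2$ orbits are longer. By \eqref{eq:chi},
\[
 W(\sigma)\le w(k)\,\ee^{\eta(j+1)},\qquad\text{where }\eta=\chi+n\chi^2+n^2\chi^3\to0 .
\]

\emph{Averaging over permutations.}
For uniform $\sigma$, the event $\{n_1=k,\,n_2=j\}$ has probability at most $\E_\sigma\big[\binom{n_1}{k}\binom{n_2}{j}\big]\le1/(k!\,j!\,2^j)$. Therefore
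\[
 \E_\sigma\big(W(\sigma)-1\big)_+\le\sum_{k,j\ge0}\frac{w(k)\,\ee^{\eta(j+1)}-1}{k!\,j!}.
\]
Each term tends to zero for fixed $(k,j)$. For large $n$ we have $\eta\le1$, $w(k)\le\ee^k$ when $k\le k_0$, and $w(k)/k!\le(\ee n^{1-\delta}/k_0)^k\le2^{-k}$ when $k>k_0$. The terms are thus bounded by the summable array $(\ee^k/k!+2^{-k})\,\ee^{j+1}/j!$. Dominated convergence completes the proof.
\end{proof}

It remains to check \eqref{eq:mgf} in the two models. We may assume $\epsilon<1$. All $o(1)$ terms below are uniform in $\theta\in(0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(iii)}]
Let $a=\log(1/p)=o(\log n)$ and $C=a/f_p$. Since $p\le1-\Omega(1)$, we have $f_p=\Omega(1)$ and $1\le C\le1+1/f_p=O(1)$. Use $p^{-\theta}-1\le\theta a\ee^{\theta a}$ at the outcome $(1,1)$, and $\ell^\theta-1\le\theta(\ell-1)$ at the other three outcomes. The outcome $(1,1)$ contributes $t(1-p)$ to $\chi=\E_\mu(\ell-1)$, so
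\[
 \E_\mu\ell^\theta-1\le pt\,\theta a\,\ee^{\theta a}+\theta\big(\chi-t(1-p)\big).
\]
Because $\max\{s_1,s_2\}\to0$, \eqref{eq:er} gives $\chi=t(1-p)^2+o(pt)$. Hence
\begin{align*}
 \log\E_\mu\ell^\theta
 &\le\theta pt\big[a\ee^{\theta a}-1+p+o(1)\big]\\
 &=\theta ptf_p\big[1+C(\ee^{\theta a}-1)+o(1)\big]
 \le(1+o(1))\,\theta\,\ee^{Ca\theta}\,ptf_p ,
\end{align*}
where the last step is Bernoulli's inequality. So \eqref{eq:mgf} holds with $b=Ca$ and with $\epsilon/2$ in place of $\epsilon$. Proposition~\ref{prop:dense} and Lemma~\ref{lem:criterion} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(iv)}]
For $(x,y)\sim\mu$, the variables $U=(x+y)/\sqrt{2(1+\rho)}$ and $V=(x-y)/\sqrt{2(1-\rho)}$ are independent standard normals, and
\[
 \log\ell(x,y)=-\tfrac12\log(1-\rho^2)+\tfrac\rho2\,(U^2-V^2).
\]
Since $\rho\to0$,
\[
 \log\E_\mu\ell^\theta=-\tfrac\theta2\log(1-\rho^2)-\tfrac12\log(1-\theta^2\rho^2)
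 =(1+o(1))\,\theta(1+\theta)\,\frac{\rho^2}{2}.
\]
As $1+\theta\le\ee^\theta$, \eqref{eq:mgf} holds with $b=1$ and with $\epsilon/4$ in place of $\epsilon$. Proposition~\ref{prop:dense} and Lemma~\ref{lem:criterion} apply.
\end{proof}

\end{document}
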